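\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{\textbf{Proof.}}{\hfill $\Box$\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\qp}{\mathbf{qp}}
\newcommand{\QP}{\mathbf{QP}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\quo}{/{\sim}}
\newcommand{\res}{|{\sim}}
\newcommand{\sumc}{\sum_{{\sim}\triangleleft P}}

\begin{document}

\title{Ehrhart polynomials of quasi-posets and the lexicographic product of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foissy proved that the strict Ehrhart polynomial is the only morphism from quasi-posets to $\K[X]$ which respects two coproducts. He also proved that its linear and leading coefficients give mutually inverse characters, extending a result of Wright and Zhao. We give a short proof of this theorem which does not use the cointeraction of the coproducts. Counting increasing maps to a lexicographic product of two chains gives a formula for $ehr_P(XY)$. The inversion of characters and the generalized Faulhaber formula are coefficients of this formula, and the duality principle follows from its values at $Y=\pm1$. The non-commutative versions are obtained in the same way.
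\end{abstract}

\tableofcontents

\section*{Introduction}

A quasi-poset is a finite set with a reflexive and transitive relation. Given a quasi-poset $P$, the increasing maps from $P$ to $\{1,\ldots,k\}$ are counted by a polynomial $ehr_P(k)$, and the strictly increasing ones by a polynomial $ehr_P^{str}(k)$. For the chain with two elements:
\begin{align*}
ehr_P(X)&=\frac{X(X+1)}{2},&ehr^{str}_P(X)&=\frac{X(X-1)}{2}.
\end{align*}
These are Stanley's order polynomials \cite{Stanley70}, and $ehr_P(X+1)$ is the classical Ehrhart polynomial of the order polytope of $P$ \cite{Stanley86}.\\

The algebra $\h_\qp$ of isoclasses of quasi-posets has a coproduct $\Delta$ defined by open sets \cite{FM,FMP}, and a coproduct $\delta$ defined by extraction and contraction \cite{FFM}. On $\K[X]$, the corresponding coproducts send $F(X)$ to $F(X+Y)$ and to $F(XY)$. Let $cl(P)$ and $cc(P)$ be the numbers of classes and of connected components of $P$, and let $\lambda_P=\mu_P/cl(P)!$, where $\mu_P$ is the number of linear extensions. The main theorem of Foissy's paper \cite{Foissy} (theorem 37, completed by theorems 23, 35 and 38) consists of the following statements. The remaining notations are recalled in section \ref{sect1}.
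\begin{enumerate}
\item Both $ehr$ and $ehr^{str}$ are Hopf algebra morphisms for $\Delta$. The map $ehr^{str}$ is also a bialgebra morphism for $\delta$, and no other map has these two properties (theorem \ref{theomorph} below).
\item There are unique characters $\alpha$ and $\alpha^{str}$ of $\h_\qp$ such that, for all $P$:
\begin{align*}
ehr_P(X)&=\sumc\lambda_{P\quo}\,\alpha_{P\res}\,X^{cl(\sim)},&
ehr^{str}_P(X)&=\sumc\lambda_{P\quo}\,\alpha^{str}_{P\res}\,X^{cl(\sim)}.
\end{align*}
On connected quasi-posets, they are the derivatives at $0$ of $ehr_P$ and $ehr_P^{str}$. Moreover, $\alpha^{str}$ is the inverse of $\lambda$ for the convolution dual to $\delta$ (theorem \ref{theoinv}).
\item The duality principle $ehr^{str}_P(X)=(-1)^{cl(P)}ehr_P(-X)$ holds, and the inverse of $\alpha$ is $P\mapsto(-1)^{cl(P)+cc(P)}\lambda_P$ (theorem \ref{theodual}).
\end{enumerate}
For rooted trees, the second statement contains a result of Wright and Zhao \cite{WZ} on B-series.\\

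The proof in \cite{Foissy} starts from the coassociativity of $\delta$ and its cointeraction with $\Delta$. It then lets characters act on morphisms, classifies the morphisms to $\K[X]$, and inverts $\lambda$ by induction. Foissy later simplified the abstract part, by showing that $\K[X]$ is terminal among connected double bialgebras \cite[Theorem 3.9]{Foissy22}; see also \cite{Foissy19,Foissy26}. Coassociativity and cointeraction are hypotheses of that theorem, so they still have to be proved for quasi-posets.

Here we start from the identity
$$ehr^{str}_P(XY)=\sumc ehr^{str}_{P\quo}(X)\,ehr^{str}_{P\res}(Y),$$
which we obtain by a direct count (proposition \ref{propformulas}). The term of $\sim$ has degree $cl(\sim)$ in $X$ and is divisible by $Y^{cl(\sim)}$, whereas the left-hand side only contains powers of $XY$. Comparing coefficients gives the expansion and the inversion of $\lambda$, on both sides and without induction. The argument uses neither coassociativity nor cointeraction, and no general theorem on bialgebras. Section \ref{sect4} applies it to the non-commutative versions, theorems 45 and 46 of \cite{Foissy}. We do not revisit the general theory of cointeracting bialgebras developed there.\\

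Several ingredients are known. Lemma \ref{lemties} is the description of the faces of an order cone due to Geissinger and Stanley \cite{Geissinger,Stanley86}, and it also occurs in the proof of \cite[Proposition 42]{Foissy}. Lexicographic products are the usual source of internal coproducts \cite{Gessel,NT}. The closest precedents of our count are the compatibilities of $\delta$ with set compositions in \cite{FFM} and with packed words in \cite[Theorem 46]{Foissy}; with \cite[Proposition 47]{Foissy}, the latter implies the identity above. The uniqueness argument of theorem \ref{theomorph} is standard. The duality principle is Stanley's \cite{Stanley70}, and \v{C}ert\'{\i}k \cite{Certik} also passes from strict to weak maps by stretching the values and evaluating at $-1$. The expansion of an order polynomial in linear coefficients goes back to Shareshian, Wright and Zhao \cite{SWZ}; see \cite{FeMoPa,Kahane}, and \cite{Magnusian} for a related convolution relation on quivers. Our contribution is to derive the theorem from the identity, and in particular the proof of theorem \ref{theoinv}. Everything that we use is proved below.\\

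\textbf{Notations.} The field $\K$ has characteristic zero, and $[k]=\{1,\ldots,k\}$. A chain is a totally ordered set. A statement containing the superscript $\bullet$ stands for two statements: one where $\bullet$ is erased, and one where it is replaced by $str$.

\section{Reminders on quasi-posets}\label{sect1}

\subsection{Definition}

\begin{defi}
Let $P=(A,\leq_P)$ be a quasi-poset.
\begin{enumerate}
\item We write $x\sim_P y$ if $x\leq_P y\leq_P x$. The classes of $P$ are those of $\sim_P$. They form a poset, with $cl(P)$ elements and $\mu_P$ linear extensions.
\item The components of $P$ are those of the graph joining comparable elements. Their number is $cc(P)$.
\item $P$ is discrete if $\leq_P$ is symmetric, or equivalently if $cc(P)=cl(P)$.
\item A subset $O\subseteq A$ is open if $x\in O$ and $x\leq_P y$ imply $y\in O$. The open sets form the set $top(P)$. The quasi-poset induced on a subset $B$ is written $P_{|B}$.
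\end{enumerate}
\end{defi}

\begin{defi}
Let $\sim$ be an equivalence on $A$, with $cl(\sim)$ classes. Two quasi-posets on $A$ are attached to it: the relation of $P\res$ is the intersection of $\leq_P$ and $\sim$, and the relation of $P\quo$ is the transitive closure of their union. We write ${\sim}\triangleleft P$ if every class of $\sim$ induces a connected quasi-poset of $P$, and if $\sim_{P\quo}$ is equal to $\sim$.
\end{defi}

If ${\sim}\triangleleft P$, then:
\begin{align}\label{eqcount}
cl(P\quo)&=cc(P\res)=cl(\sim),&cc(P\quo)&=cc(P),&cl(P\res)&=cl(P).
\end{align}
The first two equalities restate the definition. The third holds because each class of $\sim$ lies in one component of $P$, and the last because $x\sim_P y$ implies $x\sim_{P\quo}y$, that is, $x\sim y$.

\subsection{The two coproducts}

The space $\h_\qp$ has the isoclasses of quasi-posets as a basis. Its product $m$ is the disjoint union, whose unit is the empty quasi-poset $1$. We put:
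\begin{align*}
\Delta(P)&=\sum_{O\in top(P)}P_{|A\setminus O}\otimes P_{|O},&
\varepsilon(P)&=\begin{cases}1&\mbox{if }P=1,\\0&\mbox{otherwise},\end{cases}\\
\delta(P)&=\sumc (P\quo)\otimes(P\res),&
\varepsilon'(P)&=\begin{cases}1&\mbox{if $P$ is discrete},\\0&\mbox{otherwise}.\end{cases}
\end{align*}
A character is an algebra morphism $P\mapsto a_P$ from $\h_\qp$ to $\K$, and the convolution of two characters is
$$(a*b)_P=\sumc a_{P\quo}\,b_{P\res}.$$
We identify $\K[X]\otimes\K[X]$ with $\K[X,Y]$ and put, for $F\in\K[X]$:
\begin{align*}
\Delta(F)&=F(X+Y),&\varepsilon(F)&=F(0),&\delta(F)&=F(XY),&\varepsilon'(F)&=F(1).
\end{align*}

\textbf{Remark.} It is known that $(\h_\qp,m,\Delta)$ is a Hopf algebra with counit $\varepsilon$, and that $(\h_\qp,m,\delta)$ is a bialgebra with counit $\varepsilon'$ \cite{FMP,FFM}. This justifies the vocabulary of the statements, but plays no part in the proofs. To show that a map is a morphism, we check that it respects product, unit, coproduct and counit. To show that $a$ and $b$ are inverse, we check that $a*b=b*a=\varepsilon'$.

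\section{Ehrhart polynomials}

\subsection{Definition}

\begin{defi}
Let $P=(A,\leq_P)$ be a quasi-poset, $T$ a chain, and $f:A\longrightarrow T$ a map. A \emph{tie} of $f$ is a pair $(x,y)$ with $x\leq_P y$ and $f(x)=f(y)$.
\begin{enumerate}
\item $f$ is increasing on $P$ if $x\leq_P y$ implies $f(x)\leq f(y)$. These maps form the set $L_P(T)$.
\item $f$ is strict on $P$ if it is increasing and $y\leq_P x$ for every tie $(x,y)$. These maps form the set $L^{str}_P(T)$.
\end{enumerate}
\end{defi}

An increasing map is constant on the classes of $P$. Let $w_j^\bullet(P)$ be the number of surjective elements of $L^\bullet_P([j])$. Sorting maps by their image, we see that $\sharp L_P^\bullet([k])$ is, for all $k\geq0$, the value at $k$ of the polynomial
\begin{align}\label{eqbinom}
ehr^\bullet_P(X)&=\sum_{j=0}^{cl(P)}w_j^\bullet(P)\binom{X}{j}.
\end{align}

\begin{prop}\label{propbasic}
The map $ehr^\bullet:\h_\qp\longrightarrow\K[X]$ is an algebra morphism, and:
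\begin{align*}
ehr^\bullet_P(0)&=\varepsilon(P),&ehr_P(1)&=1,&ehr_P^{str}(1)&=\varepsilon'(P).
\end{align*}
The monomials of $ehr_P^\bullet$ have degrees between $cc(P)$ and $cl(P)$, and the coefficient of $X^{cl(P)}$ is $\lambda_P=\mu_P/cl(P)!$. If $\alpha_P^\bullet$ denotes the coefficient of $X^{cc(P)}$, then $\lambda$ and $\alpha^\bullet$ are characters.
\end{prop}

\begin{proof}
On a disjoint union, a map is chosen independently on each part, so $ehr^\bullet$ is multiplicative. The values at $0$ and $1$ are read from the definition. Each component of $P$ contributes a factor vanishing at $0$, so $X^{cc(P)}$ divides $ehr_P^\bullet$. The increasing surjections onto $[cl(P)]$ are the linear extensions, and they are strict; by (\ref{eqbinom}), the top coefficient is $\lambda_P$. Finally, $cl$ and $cc$ are additive on disjoint unions, so the two extreme coefficients are multiplicative.
\end{proof}

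\subsection{Sums and products of chains}

\begin{lemma}\label{lemties}
If $f$ is increasing on $P$, there is a unique ${\sim}\triangleleft P$ such that $f$ is strict on $P\quo$. For this equivalence, $x\leq_{P\res}y$ if, and only if, $(x,y)$ is a tie of $f$ in $P$.
\end{lemma}

\begin{proof}
\textit{Existence.} Let $\sim$ be the equivalence generated by the ties. Its classes are connected. As $f$ is constant on them, it is increasing on $P\quo$. Suppose that $x\leq_{P\quo}y$ and $f(x)=f(y)$. Then $f$ is constant along a sequence of steps $\leq_P$ and $\sim$ leading from $x$ to $y$, so each step $\leq_P$ is a tie, and $x\sim y$. This shows both that $f$ is strict on $P\quo$ and that $\sim_{P\quo}$ is equal to $\sim$.

\textit{Uniqueness.} Let ${\sim}\triangleleft P$ be such that $f$ is strict on $P\quo$. For $x\leq_P y$, we have $f(x)=f(y)$ if, and only if, $x\sim_{P\quo}y$, that is, $x\sim y$. So the relations of $P\res$ are the ties. They generate $\sim$, because its classes are connected.
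\end{proof}

\begin{prop}\label{propformulas}
For every quasi-poset $P=(A,\leq_P)$:
\begin{align}
\label{eqsum}ehr^\bullet_P(X+Y)&=\sum_{O\in top(P)}ehr^\bullet_{P_{|A\setminus O}}(X)\,ehr^\bullet_{P_{|O}}(Y),\\
\label{eqprod}ehr^\bullet_P(XY)&=\sumc ehr^{str}_{P\quo}(X)\,ehr^\bullet_{P\res}(Y).
\end{align}
\end{prop}

\begin{proof}
It is enough to take $X=k$ and $Y=l$, with $k,l$ positive integers. A map $f:A\longrightarrow[k+l]$ is increasing (respectively strict) if, and only if, $O=\{x\mid f(x)>k\}$ is open and the restrictions of $f$ to $A\setminus O$ and to $O$ are increasing (respectively strict). This gives (\ref{eqsum}).

Let $S$ and $T$ be chains, and order $S\times T$ lexicographically. A map $(f,g):A\longrightarrow S\times T$ is increasing if, and only if, $f$ is increasing and $g(x)\leq g(y)$ for every tie $(x,y)$ of $f$. It is strict if, and only if, in addition, $g(x)=g(y)$ on such a tie forces $(y,x)$ to be a tie of $f$ too. By lemma \ref{lemties}, these conditions on $g$ say that $g\in L^\bullet_{P\res}(T)$, where $\sim$ is the equivalence attached to $f$. As a map which is strict on some $P\quo$ is increasing on $P$, we obtain:
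\begin{align}\label{eqsets}
L^\bullet_P(S\times T)&=\bigsqcup_{{\sim}\triangleleft P}L^{str}_{P\quo}(S)\times L^\bullet_{P\res}(T).
\end{align}
For $S=[k]$ and $T=[l]$, the chain $S\times T$ is isomorphic to $[kl]$, which gives (\ref{eqprod}).
\end{proof}

\begin{theo}\label{theomorph}
The maps $ehr$ and $ehr^{str}$ are Hopf algebra morphisms from $(\h_\qp,m,\Delta)$ to $(\K[X],m,\Delta)$. Among all such morphisms, $ehr^{str}$ is the only one which is also a bialgebra morphism from $(\h_\qp,m,\delta)$ to $(\K[X],m,\delta)$.
\end{theo}

\begin{proof}
The compatibilities are propositions \ref{propbasic} and \ref{propformulas}. If $P\mapsto\phi_P$ is a morphism for both structures, then $\phi_P(0)=\varepsilon(P)$ and $\phi_P(1)=\varepsilon'(P)$, so the compatibility with $\Delta$ gives:
$$\phi_P(k+1)=\sum_{O\in top(P)}\phi_{P_{|A\setminus O}}(k)\,\varepsilon'(P_{|O}).$$
This determines $\phi_P(k)$ for all $P$ and all $k\geq0$, hence the polynomials $\phi_P$.
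\end{proof}

\section{Characters and duality}

\subsection{The characters $\lambda$ and $\alpha^{str}$}

\begin{theo}\label{theoinv}
For every quasi-poset $P$:
\begin{align}\label{eqexp}
ehr_P^\bullet(X)&=\sumc\frac{\mu_{P\quo}}{cl(\sim)!}\,\alpha^\bullet_{P\res}\,X^{cl(\sim)},
\end{align}
and $\alpha^\bullet$ is the only character with this property. Moreover, $\lambda*\alpha^{str}=\alpha^{str}*\lambda=\varepsilon'$.
\end{theo}

\begin{proof}
By (\ref{eqcount}) and proposition \ref{propbasic}, the term of $\sim$ in (\ref{eqprod}) only contains monomials $X^iY^j$ with
$$cc(P)\leq i\leq cl(\sim)\leq j\leq cl(P).$$

We first keep the monomials with $i=j$. The left-hand side of (\ref{eqprod}) is unchanged, and the term of $\sim$ becomes $\lambda_{P\quo}\,\alpha^\bullet_{P\res}\,(XY)^{cl(\sim)}$. This is (\ref{eqexp}). Its strict version at $X=1$ reads $\varepsilon'=\lambda*\alpha^{str}$.

We now take the coefficient of $X^{cc(P)}Y^{cl(P)}$ in the strict version of (\ref{eqprod}). On the right, it is $\sum\alpha^{str}_{P\quo}\,\lambda_{P\res}=(\alpha^{str}*\lambda)_P$. On the left, it is $0$ unless $cc(P)=cl(P)$; in that case $P$ is discrete, $ehr_P^{str}=X^{cl(P)}$, and it is $1$. So $\alpha^{str}*\lambda=\varepsilon'$.

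Finally, let a character $\gamma$ satisfy (\ref{eqexp}) in place of $\alpha^\bullet$. If $P$ is connected, the equivalence with one class contributes $\gamma_PX$, and no other contributes to $X$. So $\gamma$ and $\alpha^\bullet$ agree on connected quasi-posets, which generate $\h_\qp$.
\end{proof}

\textbf{Example.} Let $P$ be the rooted tree formed by a root and two leaves. Formula (\ref{eqprod}) is:
$$ehr_P^{str}(XY)=\left(\frac{X^3}{3}-\frac{X^2}{2}+\frac{X}{6}\right)Y^3
+2\,\frac{X^2-X}{2}\,\frac{Y^3-Y^2}{2}
+X\left(\frac{Y^3}{3}-\frac{Y^2}{2}+\frac{Y}{6}\right).$$
The powers of $XY$ give $(\lambda*\alpha^{str})_P=\frac13-\frac12+\frac16=0$, and the coefficient of $XY^3$ gives $(\alpha^{str}*\lambda)_P=\frac16-\frac12+\frac13=0$.\\

\textbf{Remark.} In \cite{Foissy}, $\lambda$ is introduced through the unique Hopf algebra morphism of the form $\phi_0(P)=c_PX^{cl(P)}$ with $c_P=1$ when $cl(P)=1$. This agrees with our definition. The part of (\ref{eqsum}) of total degree $cl(P)$ shows that $c=\lambda$ gives such a morphism. Conversely, for $P\neq1$, the coefficient of $X^{cl(P)-1}Y$ in $\Delta\circ\phi_0(P)$ gives $cl(P)\,c_P=\sum_Mc_{P_{|A\setminus M}}$, where $M$ runs over the maximal classes, and this determines $c$. Formula (\ref{eqexp}) is therefore $ehr^\bullet=(\phi_0\otimes\alpha^\bullet)\circ\delta$.

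\subsection{The duality principle}

\begin{lemma}\label{lemminus}
For every quasi-poset $P$, $ehr_P^{str}(-1)=(-1)^{cl(P)}$.
\end{lemma}

\begin{proof}
We use induction on $cl(P)$, the case $P=1$ being clear. Let $P$ have $r\geq1$ maximal classes. The open sets $O$ such that $P_{|O}$ is discrete are the unions of maximal classes. So (\ref{eqsum}) at $(X,Y)=(-1,1)$ gives:
$$0=ehr_P^{str}(-1)+\sum_{j=1}^r\binom{r}{j}(-1)^{cl(P)-j}=ehr_P^{str}(-1)-(-1)^{cl(P)}.$$
\end{proof}

\begin{theo}\label{theodual}
For every quasi-poset $P$, with $s_P=(-1)^{cl(P)+cc(P)}$:
\begin{align*}
ehr_P^{str}(X)&=(-1)^{cl(P)}ehr_P(-X),&\alpha_P&=s_P\,\alpha_P^{str}.
\end{align*}
The character $\alpha$ is invertible, with inverse $P\mapsto s_P\lambda_P$.
\end{theo}

\begin{proof}
We put $Y=-1$ in the strict version of (\ref{eqprod}), and $Y=1$ in the other version. By lemma \ref{lemminus} and (\ref{eqcount}):
$$(-1)^{cl(P)}ehr_P^{str}(-X)=\sumc ehr^{str}_{P\quo}(X)=ehr_P(X).$$
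The coefficient of $X^{cc(P)}$ gives $\alpha=s\alpha^{str}$. By (\ref{eqcount}), $s_{P\quo}\,s_{P\res}=s_P$, so $(sa)*(sb)=s(a*b)$ for all characters $a$ and $b$. As $s\varepsilon'=\varepsilon'$, the last assertion follows from theorem \ref{theoinv}.
\end{proof}

\subsection{Rooted trees and Bernoulli numbers}

Let $t$ be a rooted tree with $n$ vertices, ordered from the root to the leaves. Every linear extension starts with the root, so $\lambda_t=\lambda_F/n$, where $F$ is the forest obtained by deleting the root. As $\lambda$ is a character, $\lambda_t=1/t!$, where the tree factorial $t!$ is the product over the vertices $x$ of $\sharp\{y\mid x\leq_t y\}$. By theorems \ref{theoinv} and \ref{theodual}, the value of the inverse character on $t$ is
$$\alpha_t^{str}=\frac{d\,ehr_t^{str}}{dX}(0)=(-1)^{n-1}\frac{d\,ehr_t}{dX}(0).$$
This is the result of Wright and Zhao \cite{WZ}.

If $t$ is the corolla with $k$ leaves, then $ehr^{str}_t$ is the polynomial $S_k$ such that $S_k(N)=\sum_{a=0}^{N-1}a^k$. Its linear coefficient is the Bernoulli number $b_k$, and $\lambda_t=1/(k+1)$. An equivalence ${\sim}\triangleleft t$ is given by the set of leaves joined to the root. Formula (\ref{eqexp}) and the relation $\alpha^{str}*\lambda=\varepsilon'$ become Faulhaber's formula and the Bernoulli recurrence:
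\begin{align*}
S_k(X)&=\sum_{i=0}^k\binom{k}{i}\frac{b_i}{k-i+1}X^{k-i+1},&
\sum_{i=0}^k\binom{k}{i}\frac{b_{k-i}}{i+1}&=0\quad(k\geq1).
\end{align*}

\section{Noncommutative version}\label{sect4}

\subsection{Morphisms to packed words}

A packed word of length $n$ is a surjection $w:[n]\longrightarrow[\max(w)]$. A word with letters in a chain is packed by renaming its letters $1,2,\ldots$ in increasing order. Packed words form a basis of $\WQSym$, which has the following operations \cite{NT}.
\begin{itemize}
\item The product of $u$ and $v$ is the sum of the packed concatenations $u'v'$ such that $u'$ packs to $u$ and $v'$ packs to $v$.
\item $\Delta(w)$ is the sum, for $0\leq k\leq\max(w)$, of the tensors $u\otimes v$, where $u$ and $v$ are the packings of the subwords formed by the letters $\leq k$ and by the letters $>k$.
\item $\delta(w)$ is the sum of the tensors $u\otimes v$ of packed words such that $x\mapsto(u(x),v(x))$ packs to $w$, for the lexicographic order. Its counit is $1$ on constant packed words and $0$ on the others.
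\end{itemize}
Let $\h_\QP$ have as a basis the quasi-posets on the sets $[n]$, $n\geq0$. Its operations $m$, $\Delta$, $\delta$ are defined as in section \ref{sect1}; the second factor of a product is shifted, and restrictions to subsets are relabelled in increasing order. We denote by $EHR(P)$ the sum of the packed words which are increasing on $P$, and by $EHR^{str}(P)$ the sum of those which are strict.

\begin{theo}
$EHR$ and $EHR^{str}$ are Hopf algebra morphisms from $(\h_\QP,m,\Delta)$ to $(\WQSym,m,\Delta)$. Moreover, $EHR^{str}$ is surjective, and is a bialgebra morphism for $\delta$.
\end{theo}

\begin{proof}
Packing does not affect the properties of being increasing or strict. A word has one of these properties on $PQ$ exactly when its two parts have it on $P$ and on $Q$, so both maps are multiplicative. The compatibility with $\Delta$ is the bijection which proved (\ref{eqsum}), applied to surjective maps.

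The coefficient of $u\otimes v$ in $\delta\circ EHR^{str}(P)$ is $1$ if $(u,v)$ is strict on $P$, and $0$ otherwise. By (\ref{eqsets}), the same is true in $\sum EHR^{str}(P\quo)\otimes EHR^{str}(P\res)$. The counits correspond, as the constant word is strict exactly when $P$ is discrete. Lastly, any packed word $w$ is equal to $EHR^{str}(P)$, where $x\leq_P y$ means $w(x)\leq w(y)$.
\end{proof}

\subsection{Duality for packed words}

For a packed word $w$, we put $\Phi_{-1}(w)=(-1)^{\max(w)}\sum_\sigma\sigma\circ w$, where $\sigma$ runs over the non-decreasing packed words of length $\max(w)$.

\begin{theo}
For every quasi-poset $P$ on $[n]$:
\begin{align*}
\Phi_{-1}\circ EHR^{str}(P)&=(-1)^{cl(P)}EHR(P),&\Phi_{-1}\circ EHR(P)&=(-1)^{cl(P)}EHR^{str}(P).
\end{align*}
The map $\Phi_{-1}$ is an involutive Hopf algebra automorphism of $(\WQSym,m,\Delta)$.
\end{theo}

\begin{proof}
Fix a packed word $u$ of length $n$, and put $A_i=u^{-1}(i)$. The packed words $w$ such that $u$ occurs in $\Phi_{-1}(w)$ correspond bijectively to the families of surjections $g_i:A_i\longrightarrow[k_i]$, through $w=g_i+k_1+\ldots+k_{i-1}$ on $A_i$. Then $\max(w)=\sum k_i$. Moreover, $w$ is increasing (respectively strict) on $P$ if, and only if, $u$ is increasing and each $g_i$ is increasing (respectively strict) on $P_{|A_i}$.

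The coefficient of $u$ in $\Phi_{-1}\circ EHR^\bullet(P)$ is therefore $0$ if $u$ is not increasing. If $u$ is increasing, it is
$$\prod_i\sum_k(-1)^kw_k^\bullet(P_{|A_i})=\prod_i ehr^\bullet_{P_{|A_i}}(-1),$$
by (\ref{eqbinom}), and the $A_i$ are unions of classes of $P$. For $EHR^{str}$, this product is $(-1)^{cl(P)}$, by lemma \ref{lemminus}. For $EHR$, it is $(-1)^{cl(P)}\prod_i\varepsilon'(P_{|A_i})$, by theorem \ref{theodual}; and all the $P_{|A_i}$ are discrete exactly when $u$ is strict. This proves both formulas.

The last assertion follows from them, because $EHR^{str}$ is a surjective Hopf algebra morphism and $P\mapsto(-1)^{cl(P)}P$ is an involutive Hopf algebra automorphism of $\h_\QP$.
\end{proof}

\end{document}
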